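\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{set}[thm]{Setting}

\newcommand{\wt}{\widetilde}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Local points of arbitrary varieties on analytic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth variety of dimension $d$ over the function field of a curve over a complete ultrametric field $k$ of residue characteristic $p>(d+1)!$. Assume that $X$ has local points at the rigid and type 2 points of the Berkovich curve. We prove that it has local points everywhere if $k$ is a tame field. For any $k$, for instance a $p$-adic field, this holds after a finite extension of $k$ of $p$-power degree. No group action, smooth model or bound on the ramification of $X$ is assumed. For every $p$, an example shows that the extension cannot be omitted for all $k$.
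\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{History}
Let $F$ be the function field of a curve $C$ over a complete discretely valued field $k$. The patching method of Harbater, Hartmann and Krashen (\cite{hhk}) gives local-global principles over $F$ for homogeneous spaces of rational groups. Mehmeti (\cite{meh19}) carried it over to Berkovich curves over any complete ultrametric field, where the local fields are the completions of $F$ at its rank 1 valuations. The conjectures of Colliot-Th\'el\`ene, Parimala and Suresh (\cite{ctps}) involve only the discrete valuations. Whether the two kinds of local conditions are equivalent is recorded as an open question in \cite{hhkp}.

The known answers for rational points depend on the shape of the variety. Quadrics in residue characteristic not 2 are treated in \cite{ctps}, \cite{meh22} and \cite{bgg}. Gille and Parimala (\cite{gp}) treat twisted flag varieties when the residue characteristic does not divide the order of the automorphism group of the root system. In both cases, the assumption on the characteristic excludes wild ramification. For general varieties, \cite{meh22} gives criteria which require smooth proper models over certain parts of the curve.

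\subsection*{A geometric approach}
We adopt the formulation of \cite{meh22}. Let $k$ be any complete non-trivially valued ultrametric field. Each $x\in C^{\an}$ gives a completion $F_x$ of $F$. For an $F$-variety $X$, the question is whether
\begin{equation}\label{rel}
X(F_x)\neq\emptyset\ \text{ for all rigid and type 2 points } x\ \Longrightarrow\ X(F_x)\neq\emptyset\ \text{ for all } x\in C^{\an}.
\end{equation}
Type 2 points are dense, and a local point of a smooth variety extends to a neighborhood. However, these neighborhoods could shrink so quickly that they all miss some point of type 3 or 4. We rule this out by showing that, along a subsequence of any sequence of type 2 points, nearby local points can be produced by a single formula with varying parameters.

Such uniformity is what one expects from resolution of singularities for models of $X$, which is unavailable. The Ax--Kochen--Ershov theorems for tame and perfectoid fields (\cite{kuh16}, \cite{jk}) do not apply to $F_x$ either, as its residue field is imperfect when $x$ is of type 2. We use instead a bound, depending only on the dimension, for the multiplicities of suitable projective models. When $p$ exceeds this bound, a general projection has no defect.

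\subsection*{Main statements}
A henselian field is \emph{tame} if all its finite extensions are tamely ramified. Examples are algebraically closed fields, and the fields $\mathbb F_q((t^\Gamma))$ with $\Gamma$ a $p$-divisible group. This is a condition on the constants only: varieties over $F$ can still be wildly ramified.

\begin{thm}[Theorem \ref{main}, Corollary \ref{ext}]\label{A}
Let $k$ be a complete non-trivially valued ultrametric field of residue characteristic $p>0$. Let $F$ be the function field of a smooth projective geometrically connected curve $C/k$. Let $X/F$ be a smooth variety of dimension $d$, with $p>(d+1)!$. Assume that $X(F_x)\ne\emptyset$ for all rigid and type 2 points $x\in C^{\an}$.
\begin{enumerate}
\item If $k$ is tame, then $X(F_x)\neq\emptyset$ for all $x\in C^{\an}$.
\item In general, there is a finite purely wild extension $k'/k$, in particular of $p$-power degree, such that $X$ has local points at all points of $C_{k'}^{\an}$.
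\end{enumerate}
\end{thm}

This covers curves of any genus for $p\geqslant3$, surfaces for $p\geqslant 7$, and torsors of any period under abelian varieties of dimension $d$ for $p>(d+1)!$. Our second result shows that \eqref{rel} is false without some hypothesis on $k$, however large $p$ is.

\begin{thm}[Theorem \ref{counter}]\label{B}
For every prime $p$, there exist a complete ultrametric field $k$ of characteristic $p$ and a smooth surface over $k(T)$ which has local points at every point of $\mathbb P^{1,\an}_k$ except one, of type 4.
\end{thm}

These results fall short of a complete answer in the original setting. The field in Theorem \ref{B} is not discretely valued. We do not decide whether one can take $k'=k$ when $k$ is $p$-adic, and we obtain no positive result for $p\leqslant(d+1)!$.

\subsection*{Structure of the manuscript}
Section \ref{s1} collects the valuation theory we need. In Section \ref{s2}, we bound multiplicities and deduce a specialization theorem for valued function fields. In Section \ref{s3}, we apply it to an ultraproduct of local points. Part (1) of Theorem \ref{A} is proved in Section \ref{s4}. Part (2) and Theorem \ref{B} are proved in Section \ref{s5}.

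\section{Preliminaries and Conventions}\label{s1}

\subsection{Preliminaries}
Valuations are written multiplicatively and may have any rank. All valued fields have residue characteristic $p>0$. For a valued field $E$, we denote by $E^\circ$, $\wt E$, $E^h$ and $E^{\sh}$ its valuation ring, residue field, henselization and strict henselization. We write $\sqrt{|E^\times|}$ for the divisible hull of its value group.

\subsubsection{Tame fields}
A tame field is defectless, its residue field is perfect, and its value group is $p$-divisible. Its algebraic extensions are tame. An algebraic extension of a henselian field is \emph{purely wild} if it is linearly disjoint from the maximal tamely ramified extension. We use the following known results.

\begin{thm}\label{facts}
\begin{enumerate}
\item \textup{(\cite{kpr})} A maximal purely wild extension of a henselian field $E$ is tame. Its residue field is the perfect hull of $\wt E$, and its value group is the $p$-divisible hull of $|E^\times|$.
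\item \textup{(\cite{kuh10})} Let $E$ be defectless and $L/E$ finitely generated. If $\trdeg L/E$ is the sum of $\trdeg\wt L/\wt E$ and the rational rank of $|L^\times|/|E^\times|$, then $L$ is defectless.
\item \textup{(\cite{kuh19})} If $E$ is tame and $L/E$ is an immediate function field in one variable, then $L\subseteq E(T)^h$ for some $T\in L$.
\item \textup{(\cite[Lemma 3.7]{kuh16})} Let $E$ be relatively algebraically closed in a tame field $L$, with $\wt L/\wt E$ algebraic. Then $E$ is tame, $\wt E=\wt L$, and $|L^\times|/|E^\times|$ is torsion free.
\item \textup{(\cite[Theorem 7.1]{kuh16})} Let $L/E$ be an extension of tame fields with $|L^\times|/|E^\times|$ torsion free. Let $E^*$ be a sufficiently saturated elementary extension of $E$. Then any pair of embeddings $|L^\times|\to|E^{*\times}|$ over $|E^\times|$ and $\wt L\to\wt{E^*}$ over $\wt E$ is induced by an $E$-embedding $L\to E^*$.
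\end{enumerate}
\end{thm}

In (5), if $|L^\times|=|E^\times|$ and $\wt E$ is existentially closed in $\wt L$, it follows that $E$ is existentially closed in $L$.

\subsubsection{Certificates}
Formulas are written in the language of rings with the relation $|a|\leqslant|b|$. Non-trivially valued algebraically closed fields eliminate quantifiers in this language.

\begin{defn}
Let $K$ be a valued field, $R$ a finitely generated $K[T]$-algebra, and $\Phi\subseteq R$ a finite set. Let $M/K$ be a valued extension and $\theta\in M$. We say that $(R,\Phi)$ is \emph{solvable at $\theta$ in $M$} if there is a $K$-morphism $R\to M$ sending $T$ to $\theta$ and $\Phi$ into the maximal ideal of $M^\circ$.

A \emph{certificate} for $(R,\Phi)$ is a quantifier-free formula $\psi(T,c)$ over $K$, where $c$ is a tuple of variables, with the following property: if $M/K$ is henselian and $\psi(\theta,c)$ holds for some $\theta,c$ in $M$, then $(R,\Phi)$ is solvable at $\theta$ in $M$.
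\end{defn}

\begin{lm}\label{cert}
Let $E/K$ be a valued extension, and fix an extension of its valuation to $E(T)$. If $(R,\Phi)$ is solvable at $T$ in $E(T)^h$, then $\psi(T,c)$ holds in $E(T)$ for some certificate $\psi$ and some tuple $c$ in $E$.
\end{lm}

\begin{proof}
Solvability at $T$ is an existential statement. It holds in every henselian extension of $E(T)$, by the universal property of the henselization. By compactness, it follows from the axioms of henselian fields and finitely many quantifier-free statements true in $E(T)$. After clearing denominators, these involve only $T$ and finitely many elements of $E$.
\end{proof}

The same argument applies to rational function fields in several variables.

\subsection{Notations and conventions}
A variety is a separated scheme of finite type over a field. The letter $k$ denotes a henselian field with a non-trivial absolute value, and $F$ the function field of a smooth projective geometrically connected curve $C/k$. For an absolute value $x$ on $F$ extending that of $k$, we write $F_x$ for the completion. We say that $x$ is \emph{of type 2} if $\wt{F_x}/\wt k$ is transcendental.

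If $k$ is complete, these absolute values are the non-rigid points of $C^{\an}$. For a rigid point $x$, the field $F_x$ is the completion of $F$ at the corresponding closed point. Let $\mathscr M$ be the sheaf of meromorphic functions on $C^{\an}$. For smooth $X$, the conditions $X(F_x)\ne\emptyset$ and $X(\mathscr M_x)\neq\emptyset$ are equivalent (\cite[Corollary 3.17]{meh19}). They therefore define an open subset of $C^{\an}$.

\section{A specialization theorem for valued function fields}\label{s2}

Throughout this section, $B$ is a valued field with infinite residue field $\kappa$.

\begin{defn}\label{adm}
A valued extension $L/B$ is \emph{admissible} if:
\begin{enumerate}
\item every finite-dimensional $B$-subspace of $L$ has an \emph{orthonormal} basis, meaning a basis in $L^\circ$ whose residues are linearly independent over $\kappa$;
\item every finitely generated subextension of $\wt L/\kappa$ embeds in a purely transcendental extension of $\kappa$.
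\end{enumerate}
\end{defn}

Condition (1) says that $|L^\times|=|B^\times|$ and that $L/B$ is separated in the sense of Baur. It will force the center of the valuation on certain projective models to be nondegenerate, that is, contained in no hyperplane. To exploit this, we need a variant of the classical inequality $\deg\geqslant\operatorname{codim}+1$ for nondegenerate irreducible varieties.

\begin{lm}\label{degree}
Over an algebraically closed field, let $Y$ be an effective $n$-cycle on $\mathbb P^N$, with $n\geqslant1$. Let $Z\subseteq\mathbb P^N$ be irreducible and nondegenerate. If $\mult_zY\geqslant\mu\geqslant1$ for general $z\in Z$, then
$$\deg Y\geqslant\mu(N-n-\mu+1).$$
\end{lm}

\begin{proof}
We argue by induction on $N$, and may assume $N\geqslant n+\mu$. Write $Y=\sum a_iY_i$. Let $\mu_i$ be the minimum of $\mu$ and the general multiplicity of $Y_i$ along $Z$. As $\sum a_i\mu_i\geqslant\mu$, it suffices to treat the pairs $(Y_i,\mu_i)$ with $\mu_i\geqslant 1$. So let $Y$ be an irreducible variety containing $Z$.

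The vertices of $Y$ form a linear subspace of $Y\neq\mathbb P^N$. Hence a general $z\in Z$ is not a vertex. Projection from $z$ then maps $Y$ with finite degree $\delta$ to a variety $Y'\subseteq\mathbb P^{N-1}$, and
$$\deg Y=\mult_zY+\delta\deg Y'.$$
The closure $Z'$ of the image of $Z$ is nondegenerate. By induction, it suffices to show that $\delta Y'$ has multiplicity at least $\mu$ at a general point of $Z'$.

Suppose that a general secant line of $Z$ is not contained in $Y$. A general $z_1\in Z$ is then isolated in its fiber. Let $z'$ be its image. The extension formula for multiplicities, applied to the Stein factorization of $\mathrm{Bl}_zY\to Y'$, gives $\delta\mult_{z'}Y'\geqslant\mult_{z_1}Y\geqslant\mu$.

Otherwise, $Y'$ contains all secant lines of $Z'$. Let $z'\in Z'$. The projectivized tangent cone of $Y'$ at $z'$ has pure dimension $n-1$ in $\mathbb P^{N-2}$, and contains the projection of $Z'$ from $z'$. So one of its components is nondegenerate, whence $\mult_{z'}Y'\geqslant N-n\geqslant\mu$.
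\end{proof}

The next statement is an analogue of Theorem \ref{facts}(3) in several variables. For one variable, see also \cite{tem} and \cite{dl}. Knowing no published reference, we prove it in full.

\begin{prop}\label{inertial}
Let $L/B$ be finitely generated and admissible. Set $n=\trdeg L/B$ and $e=\trdeg\wt L/\kappa$, and assume $p>n!$. Then there is a transcendence basis $y_1,\dots,y_n\in L^\circ$ such that $L\subseteq B(y_1,\dots,y_n)^{\sh}$ and the residues of $y_1,\dots,y_e$ are algebraically independent.
\end{prop}

\begin{proof}
We may assume $n\geqslant1$.

\smallskip
\noindent\textbf{Part I: A model of small multiplicity.}
Choose a finite-dimensional subspace $U\subseteq L$ which generates the field $L$, and which contains $1$ and lifts of a transcendence basis of $\wt L/\kappa$. Let $V=U^j$ be the span of the products of $j$ elements of $U$. Set $N=\dim V-1$. Let $\Delta$ be the degree of $\operatorname{Proj}\bigoplus_iV^i\subseteq\mathbb P^N_B$, and $\Delta_1$ its value for $j=1$. Then $\Delta=\Delta_1j^n$, while $N\sim\Delta_1j^n/n!$ as $j\to\infty$. We fix $j$ so large that
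\begin{equation}\label{ineq}
\Delta<(n!+1)(N-n-n!).
\end{equation}

Let $v_0,\dots,v_N$ be an orthonormal basis of $V$. It is a $B^\circ$-basis of $\Lambda=V\cap L^\circ$. Set $\mathcal X=\operatorname{Proj}\bigoplus_i\Lambda^i\subseteq\mathbb P^N_{B^\circ}$. Each $\Lambda^i$ is finitely generated and torsion free, hence free. So the special fiber $\mathcal X_\kappa$ has degree $\Delta$. It has pure dimension $n$ (\cite[14.3.10]{ega}).

Let $Z\subseteq\mathcal X_\kappa$ be the closure of the point $(\wt v_0:\dots:\wt v_N)$. It has dimension $e$, and it is nondegenerate because the $\wt v_i$ are linearly independent. By Definition \ref{adm}(2), it is geometrically integral and $Z(\kappa)$ is Zariski dense. Apply Lemma \ref{degree} over $\overline\kappa$ with $\mu=n!+1$. In view of \eqref{ineq}, there is a point $z\in Z(\kappa)$ at which $\mathcal X_\kappa$ has multiplicity $m\leqslant n!$.

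\smallskip
\noindent\textbf{Part II: A projection.}
Choose general linear forms $\ell_1,\dots,\ell_n$ over $\kappa$ vanishing at $z$, and then a general linear form $\ell_0$. They have the following properties:
\begin{itemize}
\item $\ell_0,\dots,\ell_n$ have no common zero on $\mathcal X_\kappa$;
\item $\ell_0,\dots,\ell_e$ have no common zero on $Z$;
\item $\ell_1/\ell_0,\dots,\ell_n/\ell_0$ generate a reduction of the maximal ideal of $\mathcal O_{\mathcal X_\kappa,z}$ (\cite[Theorem 14.14]{mat}).
\end{itemize}
Lift the $\ell_i$ to $\Lambda$. Then $\ell_0$ is a unit of $L^\circ$, and we set $y_i=\ell_i/\ell_0$. By the second property, the residues of $y_1,\dots,y_e$ are algebraically independent. By the first, the $\ell_i$ define a finite morphism $\mathcal X\to\mathbb P^n_{B^\circ}$. Thus $A'=B^\circ[\Lambda/\ell_0]\subseteq L^\circ$ is finite over the polynomial ring $A=B^\circ[y_1,\dots,y_n]$.

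Let $S$ be the henselization of $A$ at the origin of its special fiber. It is a domain, as $A$ is normal. Let $S'$ be the henselization of $A'$ at $z$, a direct factor of $A'\otimes_AS$. We claim that $S'$ has generic rank $m$ over $S$.

Let $\mathfrak p\subset S$ be the prime generated by the maximal ideal of $B^\circ$. The localization of $A$ at $\mathfrak p\cap A$ is a valuation ring, so $A'$ becomes free over it. Hence $S'_{\mathfrak p}$ is free over $S_{\mathfrak p}$. The rank in question is therefore that of $S'/\mathfrak pS'=\mathcal O^h_{\mathcal X_\kappa,z}$ over the regular local ring $S/\mathfrak p$. By \cite[Theorem 14.8]{mat}, it equals the multiplicity of the ideal $(y_1,\dots,y_n)$ in $\mathcal O^h_{\mathcal X_\kappa,z}$. This is $m$, by the third property.

\smallskip
\noindent\textbf{Part III: Conclusion.}
Set $L_0=B(y_1,\dots,y_n)$. The kernel of $A'\to\wt L$ is the generic point of $Z$, which specializes to $z$. So $A'_z\subseteq L^\circ$. As $S'$ is faithfully flat and ind-\'etale over $A'_z$, this inclusion extends to a morphism $S'\to(L^{\sh})^\circ$.

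Since $S$ is ind-\'etale over $A$, its image lies in $L_0^{\sh}$. The map $S\to L_0^{\sh}$ is injective, because $S$ is a domain algebraic over $A$. The field $L^{\sh}=L\cdot L_0^{\sh}$ is a quotient of $S'\otimes_SL_0^{\sh}$, so
$$[L^{\sh}:L_0^{\sh}]\leqslant m<p.$$
The value groups agree and the residue extension is purely inseparable. By Ostrowski's lemma this degree is a power of $p$, so it is $1$.
\end{proof}

To lower the transcendence degree, we use the minimal pairs of \cite{apz}, which go back to MacLane's key polynomials.

\begin{lm}\label{maclane}
Let $E(y)/E$ be a simple transcendental valued extension, with the same value group and algebraic residue extension. Fix a valued algebraic closure of $E(y)$ and a finite set $\Sigma\subseteq E(y)^\times$. There exists $a$ algebraic over $E$ such that
$$|h(a)-h(y)|<|h(y)|$$
for all $h\in\Sigma$, and for all non-zero polynomials $h$ over $E$ of degree less than $[E(a):E]$.
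\end{lm}

\begin{proof}
The extension $\overline E(y)/\overline E$ is immediate, so $|y-b|$ has no minimum for $b\in\overline E$. We may assume $y\in\Sigma$. Let $\rho$ be the minimum of $|y-b|$ over the zeros and poles $b\in\overline E$ of the elements of $\Sigma$. Choose $a\in\overline E$ of least degree with $|y-a|<\rho$. Every zero or pole $b$ of a function $h$ as in the statement satisfies $|y-b|\geqslant\rho$. Thus $(a-b)/(y-b)$ has residue $1$, and so does $h(a)/h(y)$.
\end{proof}

\begin{thm}\label{special}
Let $L/B$ be finitely generated and admissible, of transcendence degree $n$, with $p>n!$. Let $A\subseteq L^\circ$ be a finitely generated $B^\circ$-algebra. There exist:
\begin{enumerate}
\item a finitely generated valued extension $G/B$ with $|G^\times|=|B^\times|$ and $\trdeg G/B=\trdeg\wt G/\kappa$;
\item a $\kappa$-embedding $\wt G\subseteq\wt L$;
\item a $B^\circ$-morphism $\varphi:A\to G^\circ$ such that $f$ and $\varphi(f)$ have the same residue for all $f\in A$.
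\end{enumerate}
\end{thm}

\begin{proof}
We argue by induction on $n$. If $\trdeg\wt L/\kappa=n$, take $G=L$. Otherwise, let $y_1,\dots,y_n$ be as in Proposition \ref{inertial}. Set $E=B(y_1,\dots,y_{n-1})$ and $L_0=E(y_n)$. Then $\wt{L_0}/\wt E$ is algebraic.

The algebra $A$ is flat over $B^\circ$, hence finitely presented (\cite[I, Corollaire 3.4.7]{rg}). The ring $(L^h)^\circ$ is ind-\'etale over $L_0^\circ$. So $A\to(L^h)^\circ$ factors through an \'etale $A_0$-algebra $D$, for some finitely generated $B^\circ$-subalgebra $A_0\subseteq L_0^\circ$.

Apply Lemma \ref{maclane} to non-zero generators of $A_0$. Evaluation at $a$ gives a morphism $A_0\to E(a)^\circ$ preserving residues. It also gives a $B$-linear bijection from the polynomials in $y_n$ of degree less than $[E(a):E]$ onto $E(a)$, preserving values and residues. Hence $\wt{E(a)}\subseteq\wt{L_0}$, and $E(a)/B$ is admissible of transcendence degree $n-1$. By induction, we get $G_0$ satisfying (1) and (2), and a morphism $A_0\to G_0^\circ$ preserving residues.

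The image of $D\otimes_{A_0}\wt{G_0}\to\wt L$ is a finite separable extension of $\wt{G_0}$. Let $G_1/G_0^h$ be the corresponding unramified extension. By Hensel's lemma, $D\to\wt{G_1}$ lifts to an $A_0$-morphism $D\to G_1^\circ$. We take for $G$ the field generated by $G_0$ and the image of $A$.
\end{proof}

\section{A solvability criterion over thin annuli}\label{s3}

\begin{set}\label{setting}
Let $K$ be a tame field with a non-trivial absolute value. Let $K'$ be a maximal immediate extension of $K$, and $H$ the completion of $K'(\tau)$ for the Gauss norm. Let $R$ be a finitely generated $K[T]$-algebra with $\dim R\otimes_{K[T]}K(T)\leqslant d$, and let $\Phi\subseteq R$ be finite. We assume $p>(d+1)!$.
\end{set}

\begin{prop}\label{annulus}
Let $a_i\in K$ and $\rho_i\in K^\times$, $i\in\mathbb N$, be such that $(R,\Phi)$ is solvable at $a_i+\rho_i\tau$ in $H$. There exist a tame extension $N/K$, an element $a\in N$, values $\alpha<\beta$ in $|N^\times|$, a certificate $\psi$ and a tuple $c$ in $N$ with the following properties.
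\begin{enumerate}
\item The group $|N^\times|/|K^\times|$ is torsion free, and $\wt N$ is an ultrapower of $\wt K$.
\item In any valued extension of $N$, the formula $\psi(\theta,c)$ holds whenever $\alpha<|\theta-a|<\beta$.
\item Let $s\in\sqrt{|K^\times|}$ and $b\in K$. If $|\rho_i|\geqslant s$ for all large $i$, then $\alpha>s$. If $|\rho_i|<s$ for all large $i$, then $\beta<s$. If $|a_i-b|\leqslant s$ for all large $i$, then $|a-b|\leqslant s$.
\end{enumerate}
\end{prop}

\begin{proof}
\noindent\textbf{Part I: An admissible extension.}
Refine the valuation of $H$ by the degree valuation of its residue field $\wt K(\wt\tau)$. The residue field is now $\wt K$, and $|\tau|$ is infinitesimally larger than $1$. We have:
\begin{itemize}
\item[$(*)$] every finite-dimensional $K'$-subspace of $H$ has a basis $(h_j)$ such that $|h_j-\tau^{n_j}|<|\tau^{n_j}|$, for distinct integers $n_j$.
\end{itemize}
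Indeed, $K'$ is spherically complete, so the subspace has an orthonormal basis for the Gauss norm. By Gaussian elimination, we can give the residues distinct degrees and leading coefficient $1$.

Endow $H(\sigma,u)$ with the Gauss extension of the refined valuation, in two new variables. Set $t=\tau/\sigma$ and $B_0=K'(t,u)^h\subseteq H(\sigma,u)^h$. The field $B_0$ is defectless by Theorem \ref{facts}(2). Its residue field is $\wt K(\wt u)$, over which $\wt\sigma$ is transcendental. The variable $u$ serves only to make this residue field infinite.

Fix a non-principal ultrafilter on $\mathbb N$, and denote ultrapowers by a star. The field $B=B_0^*$ is henselian and defectless, and its residue field $\kappa$ is infinite. Set $a=(a_i)$ and $\rho=(\rho_i)$, both in $B$. The given solutions define a morphism $R\to H^*$ which sends $\Phi$ into the maximal ideal, with
$$T\longmapsto a+\rho t\sigma.$$
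Let $A$ be the $B$-algebra generated by its image in $(H(\sigma,u)^h)^*$, and let $L=\operatorname{Frac}A$. Then $\sigma\in A$ and $\trdeg L/B\leqslant d+1$.

We check that $L/B$ is admissible. By $(*)$ and \L o\'s's theorem, every finite-dimensional subspace of $A$ lies in the span of finitely many elements $h_j/t^{n_j}$, whose residues are distinct monomials $\wt\sigma^{n_j}$ with $n_j\in\mathbb Z^*$. These monomials are linearly independent over $\kappa$. A subspace of a space with an orthonormal basis also has one, because a saturated submodule of a finite free $B^\circ$-module is a direct summand. Clearing denominators gives Definition \ref{adm}(1).

This also shows that $\wt L$ lies in the field generated over $\kappa$ by the $\wt\sigma^n$, $n\in\mathbb Z^*$. As $\mathbb Z^*/\mathbb Z$ is torsion free, $1$ is part of a basis of any finitely generated subgroup of $\mathbb Z^*$ containing it. Consequently:
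\begin{itemize}
\item[$(**)$] every finitely generated subextension of $\wt L/\kappa$ lies in a purely transcendental extension $\kappa(\wt\sigma,\wt w_1,\dots,\wt w_q)$ of $\kappa(\wt\sigma)$.
\end{itemize}

\smallskip
\noindent\textbf{Part II: A solution in $B(\sigma)^h$.}
Apply Theorem \ref{special} to a finitely generated $B^\circ$-subalgebra of $A\cap L^\circ$ which spans $A$ and contains $\sigma$ and the image of $\Phi$. We find that $(R,\Phi)$ is solvable at $a+\rho t\varphi(\sigma)$ in $G$, where $\varphi(\sigma)$ has residue $\wt\sigma$.

The field $\wt G$ is finitely generated over $\kappa$, so it lies in some $\kappa(\wt\sigma,\wt w)$ as in $(**)$. In particular, it is separable over $\kappa(\wt\sigma)$. Let $g$ be a tuple in $G$ lifting a separating transcendence basis of $\wt G/\kappa(\wt\sigma)$. Then $G_0=B(\varphi(\sigma),g)$ carries the Gauss valuation. By Theorem \ref{facts}(2), the finite extension $G^h/G_0^h$ is unramified.

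Give the rational function field $B(\sigma,w)$ its Gauss valuation. Embed $G_0$ in it by sending $\varphi(\sigma)$ to $\sigma$, and $g$ to a lift of $\wt g$. By Hensel's lemma, this extends to an embedding $G\to B(\sigma,w)^h$. Thus $(R,\Phi)$ is solvable at $a+\rho t\sigma$ in $B(\sigma,w)^h$.

As in Lemma \ref{cert}, this solvability follows from finitely many comparisons between values of polynomials in $\sigma,w$ over $B$. These values are unchanged when $w$ is replaced by a tuple in $B^\circ$ with sufficiently general residues. So $(R,\Phi)$ is solvable at $a+\rho t\sigma$ in $B(\sigma)^h$.

\smallskip
\noindent\textbf{Part III: Conclusion.}
Refine the valuation of $B_0$ by the $\wt u$-adic valuation, and give $B$ the ultrapower of this refinement. Now $B$ has residue field $\wt K^*$, and $|B^\times|/|K^\times|$ is torsion free. On $B(\sigma)$, take the Gauss extension of the new valuation, and refine it once more by the degree in $\wt\sigma$. The henselization for this valuation contains the previous one, so $(R,\Phi)$ remains solvable there.

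Identify $B(\sigma)$ with $B(T)$ through $T=a+\rho t\sigma$, and set $\alpha=|\rho t|$. Then $|T-a|$ is larger than $\alpha$, and smaller than every element of $\sqrt{|B^\times|}$ exceeding $\alpha$. Lemma \ref{cert} gives a certificate $\psi$ and a tuple $c$ in $B$ such that $\psi(T,c)$ holds.

Let $N$ be a maximal purely wild extension of $B^h$. It satisfies (1), by Theorem \ref{facts}(1) and the $p$-divisibility of $|K^\times|$. Factor the polynomials occurring in $\psi(T,c)$ over $\overline N$. If $\beta>\alpha$ is close enough to $\alpha$, their values on the annulus $\alpha<|\theta-a|<\beta$ are monomials in $|\theta-a|$, and these compare as they do at $T$. This gives (2). As $|N^\times|$ is $p$-divisible, we can take $\beta\in|N^\times|$ with $\beta\leqslant|\rho t^2|$. Then (3) holds, since $|t|>1$ is infinitesimal with respect to $|K^\times|$.
\end{proof}

\section{The case of tame base fields}\label{s4}

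The annulus of Proposition \ref{annulus} is infinitely thin, and it is defined over a large field. We now move its parameters to $K$ so that it captures a given point.

Call \emph{cell} a subset of $\mathbb R_{>0}^m$ defined by finitely many conditions $\gamma_1^{n_1}\cdots\gamma_m^{n_m}=s$ or $\gamma_1^{n_1}\cdots\gamma_m^{n_m}<s$, with $n_j\in\mathbb Z$ and $s\in|K^\times|$. In logarithmic coordinates, a cell is convex and relatively open. By Fourier--Motzkin elimination, its coordinate projections are cells. This elimination is valid in every divisible ordered group containing $|K^\times|$.

\begin{lm}\label{descent}
Let $K$ be a tame field with a non-trivial absolute value. Let $N/K$ be a tame valued extension such that $|N^\times|/|K^\times|$ is torsion free and $\wt K$ is existentially closed in $\wt N$. Let $\Theta$ be an existential formula over $K$ satisfied by $\rho\in(N^\times)^m$.

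Then there is a non-empty cell $\Pi\subseteq\mathbb R_{>0}^m$ whose defining conditions are satisfied by $|\rho|$, and such that the tuples $|\rho'|$, for $\rho'\in(K^\times)^m$ satisfying $\Theta$ in $K$, contain a dense subset of $\Pi$.
\end{lm}

\begin{proof}
We claim that $|\rho|$ extends to a finite tuple $\gamma$ in $|N^\times|$, satisfying a finite system $\mathcal S$ of conditions as above, with the following property: every solution of $\mathcal S$ in $|K^\times|$ begins with $|\rho'|$ for some $\rho'$ satisfying $\Theta$ in $K$.

Suppose not. By compactness, there are a sufficiently saturated elementary extension $K^*$ of $K$ and an embedding $|N^\times|\to|K^{*\times}|$ over $|K^\times|$, such that no solution of $\Theta$ in $K^*$ has the image of $|\rho|$ as its tuple of values. The field $\wt N$ embeds in $\wt{K^*}$ over $\wt K$. Theorem \ref{facts}(5) then gives an embedding $N\to K^*$, and the image of $\rho$ is such a solution. This proves the claim.

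The group generated by $|K^\times|$ and $\gamma$ is free modulo $|K^\times|$, so it retracts onto $|K^\times|$. Hence the equations of $\mathcal S$ have a solution in $|K^\times|$. As $|K^\times|$ is dense in $\mathbb R_{>0}$, their solutions in $|K^\times|$ are dense among the real ones. The real solution set of $\mathcal S$ is non-empty, by elimination. We take for $\Pi$ its projection to the first $m$ coordinates.
\end{proof}

In the following statement, $k$ need not be complete and $X$ need not be smooth.

\begin{thm}\label{main}
Assume that $k$ is tame. Let $X/F$ be a variety of dimension $d$, with $p>(d+1)!$. Let $x$ be an absolute value on $F$ extending that of $k$, and $\Phi_0\subseteq F$ a finite set with $|f|_x<1$ for all $f\in\Phi_0$. Suppose that $X(F_y)\neq\emptyset$ for every $y$ of type 2 such that $|f|_y<1$ for all $f\in\Phi_0$. Then $X(F_x)\ne\emptyset$.
\end{thm}

\begin{proof}
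We may assume that $x$ is not of type 2.

\smallskip
\noindent\textbf{Part I: A coordinate at $x$.}
Let $K$ be the algebraic closure of $k$ in $F_x$. It is tame. Set $F'=FK\subseteq F_x$. The extension $\wt{F'}/\wt K$ is separable algebraic, hence trivial by Hensel's lemma in $F_x$.

The group $|F'^\times|/|K^\times|$ is torsion free. It has no $p$-torsion, as $|K^\times|$ is $p$-divisible. If $|h|^\ell\in|K^\times|$ with $\ell$ prime to $p$, then $h^\ell/b$ has residue $1$ for some $b\in K$. So $b$ has an $\ell$-th root in $F_x$, necessarily in $K$, and $|h|\in|K^\times|$.

Two cases remain. In each we choose $T\in F'$ with $F'\subseteq K(T)^h$, and sequences $a_i,\rho_i$ in $K$.
\begin{enumerate}
\item[(a)] $|F'^\times|/|K^\times|\cong\mathbb Z$. Let $T$ be such that $r=|T|$ generates this group. Then $F'\subseteq K(T)^h$ by Theorem \ref{facts}(2). Set $a_i=0$, and choose $\rho_i$ with $|\rho_i|\to r$.
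\item[(b)] $F'/K$ is immediate. Let $T$ be given by Theorem \ref{facts}(3). Choose $a_i$ such that $r_i=|T-a_i|$ decreases strictly to $r=\inf_{b\in K}|T-b|\geqslant0$, and choose $\rho_i$ with $|\rho_i|=r_i$.
\end{enumerate}
In case (b), the pseudo-Cauchy sequence $(a_i)$ has no limit in $K$. As $K$ has no proper immediate algebraic extension, the sequence is of transcendental type (\cite[Theorem 3]{kap}). So every polynomial over $K$ has constant value on the disc $D_i=\{|\theta-a_i|\leqslant r_i\}$ for $i$ large. In case (a), the value of a polynomial at the Gauss point of radius $s$ is a monomial in $s$ for $s$ near $r$, and $r\notin\sqrt{|K^\times|}$. In both cases, a quantifier-free formula over $K$ which holds at $T$ also holds at $a_i+\rho_i\tau\in H$ for $i$ large. Here $H$ is as in Setting \ref{setting}.

\smallskip
\noindent\textbf{Part II: Using the hypothesis.}
By weak approximation, choose $f\in F'$ with $|f|_x<1$, and $|f|>1$ for every other extension to $F'$ of the absolute value of $K(T)$. Set $\Phi=\Phi_0\cup\{f\}$.

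Apply Lemma \ref{cert} to a finitely generated $K[T]$-subalgebra of $F'\subseteq K(T)^h$ containing $\Phi$ and generating $F'$. For $i$ large, we get $K$-embeddings $F'\to H$ sending $T$ to $a_i+\rho_i\tau$ and $\Phi$ into the maximal ideal. They induce absolute values of type 2 on $F$. By hypothesis, $X$ has an $H$-point over each of them. After passing to a subsequence, these points lie in one affine open subset, so we may assume that $X$ is affine.

Choose a finitely generated $K[T]$-subalgebra $R\subseteq\mathcal O(X_{F'})$ containing $\Phi$, with $R\otimes_{K[T]}K(T)=\mathcal O(X_{F'})$. Proposition \ref{annulus} applies and gives $N,a,\alpha,\beta,\psi,c$.

It suffices to find a tuple $c'$ in $K$ such that $\psi(T,c')$ holds in $K(T)$. Indeed, we then get a $K(T)$-morphism $\mathcal O(X_{F'})\to K(T)^h$ under which $|f|<1$. By the choice of $f$, it induces the absolute value $x$ on $F'$. The image of $F'$ is dense, so the completion of $K(T)^h$ is isomorphic to $F_x$ as an $F$-algebra. Hence $X(F_x)\neq\emptyset$.

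\smallskip
\noindent\textbf{Part III: Case (a).}
Let $\chi(c,\rho,\rho')$ be a quantifier-free formula equivalent, in algebraically closed valued extensions of $K$, to
$$\forall\theta\ \bigl(|\rho|<|\theta|<|\rho'|\Rightarrow\psi(\theta,c)\bigr).$$
Proposition \ref{annulus}(3) gives $|a|<\alpha$, so the annulus in (2) is $\alpha<|\theta|<\beta$. Apply Lemma \ref{descent} to the formula $\exists c\,\chi$ and to elements of $N$ of values $\alpha,\beta$. We get a cell $\Pi\subseteq\mathbb R^2_{>0}$, to whose conditions we may add $\gamma_1<\gamma_2$.

By Proposition \ref{annulus}(3), $\alpha$ and $r$ define the same cut in $\sqrt{|K^\times|}$. So the first projection of $\Pi$ is an open interval containing $r$. Starting from a point $(r,\gamma_2)\in\Pi$ and using convexity, we find points of $\Pi$ with $\gamma_1<r<\gamma_2$. By density, $\chi(c',\rho,\rho')$ holds for some $c',\rho,\rho'$ in $K$ with $|\rho|<r<|\rho'|$. Taking $\theta=T$, we obtain $\psi(T,c')$.

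\smallskip
\noindent\textbf{Part IV: Case (b).}
Choose $b\in N$ with $\alpha<|b-a|<\beta$. Then $\psi(\theta,c)$ holds on the disc $|\theta-b|<\alpha$. By Proposition \ref{annulus}(3), $b$ lies in every $D_i$. So $K(b)$ is isomorphic to $K(T)$ as a valued extension of $K$, and is immediate.

Adjoin to $K(b)$ lifts of a transcendence basis of $\wt N/\wt K$, and let $K_1$ be the algebraic closure of the result in $N$. By Theorem \ref{facts}(4), $K_1$ is tame with residue field $\wt N$. Its value group is torsion over $|K^\times|$, hence equal to it.

Let $\chi(c,b,\rho)$ be a quantifier-free formula equivalent, as before, to
$$\forall\theta\ \bigl(|\theta-b|<|\rho|\Rightarrow\psi(\theta,c)\bigr).$$
Apply Lemma \ref{descent} to $N/K_1$, to the formula $\exists c\,\chi(c,b,\rho)$ in the variable $\rho$, and to an element of value $\alpha$. The value $\alpha$ exceeds the elements of $\sqrt{|K^\times|}$ that are at most $r$, and is smaller than the others. So the resulting cell is an open interval containing numbers larger than $r$. Therefore, for some $i$, the sentence
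$$\exists b,c,\rho\ \bigl(\chi(c,b,\rho)\ \wedge\ |b-a_i|\leqslant|\rho_i|<|\rho|\bigr)$$
holds in $K_1$. By Theorem \ref{facts}(5), $K$ is existentially closed in $K_1$, so there are witnesses $b',c',\rho'$ in $K$. As $|T-b'|\leqslant r_i<|\rho'|$, we obtain $\psi(T,c')$.
\end{proof}

Taking $\Phi_0=\emptyset$ gives Theorem \ref{A}(1).

\section{The case of arbitrary base fields}\label{s5}

\subsection{Extending the constants}

\begin{cor}\label{ext}
Let $k$ be complete, and let $X/F$ be a smooth variety of dimension $d$, with $p>(d+1)!$. Assume $X(F_x)\neq\emptyset$ for all rigid and type 2 points $x\in C^{\an}$. Then there is a finite purely wild extension $k'/k$ such that $X((Fk')_x)\neq\emptyset$ for all $x\in C^{\an}_{k'}$.
\end{cor}

\begin{proof}
Let $k_\infty$ be a maximal purely wild extension of $k$. For each finite subextension $k'$, let $W_{k'}\subseteq C^{\an}_{k'}$ be the set of points at which $X$ has no local point. These sets are compact, contain no rigid point, and form an inverse system.

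Suppose that none is empty. A point of their inverse limit defines an absolute value $x$ on $Fk_\infty$. The field $k_\infty$ is tame, and absolute values of type 2 on $Fk_\infty$ restrict to absolute values of type 2 on $F$. By Theorem \ref{main}, $X$ has a point over $(Fk_\infty)_x$. Being smooth, it has a point over the henselization of $Fk_\infty$ at $x$. This point is defined over the henselization of some $Fk'$, which contradicts the choice of $x$.
\end{proof}

\begin{rem}
Suppose in addition that a connected rational linear algebraic group $G/F$ acts on $X$, and that $G(L)$ is transitive on $X(L)$ for every $L/F$ with $X(L)\neq\emptyset$. Then \cite[Corollary 3.18]{meh19} gives $X(Fk')\neq\emptyset$. If $k$ is tame, then $k'=k$.
\end{rem}

\subsection{A counterexample}
Our example combines two known devices. One is the additive polynomial $S^p-S+\pi T^p$, of the kind used by Kuhlmann in \cite{kuh01}. The other is a variant of Kochen's operator, which expresses a strict inequality by an equation.

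\begin{thm}\label{counter}
For every prime $p$, there exist a complete ultrametric field $k$ of characteristic $p$, a point $x_0\in\mathbb P^{1,\an}_k$ of type 4, and a smooth affine surface $X$ over $F=k(T)$, such that $X(F_x)\neq\emptyset$ if and only if $x\neq x_0$.
\end{thm}

\begin{proof}
\noindent\textbf{Part I: The field.}
Let $\ell\neq p$ be a prime. Let $k_0=\bigcup_n\mathbb F_p(\pi^{1/\ell^n})$, with a $\pi$-adic absolute value. This field is countable and its value group is dense. The number $\lambda=|\pi|^{1/p}$ does not belong to $|k_0^\times|$. Enumerate the non-zero elements of $k_0[S,T]$ as $f_1,f_2,\dots$. We construct nested bidiscs
$$\mathbb B_n=\{|S-a_n|\leqslant R_n,\ \lambda|T-b_n|\leqslant R_n\},\qquad a_n,b_n\in k_0,$$
with $R_n$ decreasing strictly to $1$, such that $|f_n-f_n(a_n,b_n)|<|f_n(a_n,b_n)|$ on $\mathbb B_n$, over any valued extension of $k_0$.

Start with any $\mathbb B_0$ with $R_0>1$. Given $\mathbb B_{n-1}$, choose $h,h'\in k_0$ with $|h|$ and $\lambda|h'|$ in $(1,R_{n-1})$, such that a single monomial dominates the expansion of $f_n(a_{n-1}+h,b_{n-1}+h')$. This is possible because $|k_0^\times|$ is dense. Set $a_n=a_{n-1}+h$ and $b_n=b_{n-1}+h'$, and take
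$$1<R_n<\min(|h|,\lambda|h'|,1+1/n).$$

The rule $|f|=\lim_n|f(a_n,b_n)|$ defines an absolute value on $k_0(S,T)$, immediate over $k_0$. Let $L$ be the completion. Set
$$P(S,T)=S^p-S+\pi T^p,\qquad c=P(S,T)\in L,$$
and let $k$ be the closure of $k_0(c)$ in $L$. As $P$ is additive,
\begin{equation}\label{approx}
|c-P(a_n,b_n)|\leqslant R_n^p.
\end{equation}

\smallskip
\noindent\textbf{Part II: The point.}
Let $x_0\in\mathbb A^{1,\an}_k$ be defined by $T\in L$. It lies in all the discs $D_n=\{\lambda|T-b_n|\leqslant R_n\}$. We claim that it is their only common point.

Let $g$ be a non-zero polynomial in two variables over $k_0$. Then $g(P(S,T),T)=f_n$ for some $n$. Let $\theta$ be a point of $D_n$ in an algebraically closed valued extension of $k$. By \eqref{approx}, a root $h$ of $h^p-h=c-P(a_n,\theta)$ satisfies $|h|\leqslant R_n$. So $(a_n+h,\theta)\in\mathbb B_n$, and
$$|g(c,\theta)|=|f_n(a_n+h,\theta)|=|f_n(a_n,b_n)|$$
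does not depend on $\theta$. As $k_0(c)$ is dense in $k$, the claim follows. The radii of the $D_n$ have a positive limit, so $x_0$ is of type 4. Note that $F_{x_0}\subseteq L$.

\smallskip
\noindent\textbf{Part III: The surface.}
Set
$$\gamma(w)=\frac{w^p-w}{(w^p-w+1)^2}.$$
Let $X$ be the $F$-variety with coordinates $(a,b,w_1,w_2)$ given by
$$\pi(T-b)^p\,\gamma(w_1)=P(a,b)-c,\qquad\pi(T-b)^p\,\gamma(w_2)=1,$$
on the open set where $\gamma$ is defined and has non-zero derivative at $w_1$ and $w_2$. It is \'etale over the $(a,b)$-plane, so it is a smooth affine surface.

Let $x\neq x_0$, and choose $n$ with $x\notin D_n$. Take $(a,b)=(a_n,b_n)$. By \eqref{approx}, the equations read $\gamma(w_j)=u_j$, where $u_j$ is regular at $x$ and $|u_j(x)|<1$. As $\gamma(0)=0$ and $\gamma'(0)=-1$, the function $\gamma$ has an inverse in $u\mathbb F_p[[u]]$. This series converges at $u_j$ near $x$, and gives a point of $X(\mathscr M_x)$.

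Suppose finally that $(a,b,w_1,w_2)\in X(F_{x_0})$. The residue field of $L$ is $\mathbb F_p$, so $|\gamma(w)|<1$ for all $w\in L$. Setting $\delta=|\pi(T-b)^p|$, we get $\delta>1$ and $|P(a,b)-c|<\delta$. On the other hand, in $L$ we have
$$P(a,b)-c=(h^p-h)+\pi(b-T)^p,\qquad h=a-S.$$
The value $|h^p-h|$ is either at most $1$ or a $p$-th power in $|L^\times|$, and $\delta$ is neither. The two summands thus have different values. Hence $|P(a,b)-c|\geqslant\delta$, a contradiction.
\end{proof}

\begin{rem}
For $p\geqslant7$, Corollary \ref{ext} applies to this surface, so the extension $k'/k$ there cannot always be trivial. Tameness of the constants is essential to our proof in two places: the choice of the coordinate $T$, and the descent of the parameters through Theorem \ref{facts}(4) and (5). We have no substitute for these steps over a $p$-adic field itself, where \eqref{rel} remains open.
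\end{rem}

\end{document}
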